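\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\den}[1]{[\![#1]\!]}

\begin{document}

\title{Epsilon Substitution for Set Theory via Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hilbert's $\epsilon$-substitution method to a set theory with the strength of $ZFC$. The $H$-process is primitive recursive and uses neither ranks nor ordinal notations. We show that it terminates under every order of corrections, and that its termination is equivalent, over primitive recursive arithmetic, to the $1$-consistency of $ZFC$.
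\end{abstract}

\maketitle

\section{Introduction}

Hilbert's plan for proving consistency \cite{HB} begins by trading quantifiers for $\epsilon$-terms, which we write as Skolem terms. A proof then becomes a propositional deduction from numerical axioms and finitely many \emph{critical formulas}, the typical one being $\phi(t,\vec s)\rightarrow\phi(c_\phi(\vec s),\vec s)$. If some finite table of values for the Skolem functions makes these formulas true, then it makes every line of the proof true, and a $\Sigma_1$ conclusion has acquired a witness. The \emph{$H$-process} starts from the empty table and repeatedly corrects a false critical formula, using the witness which that formula supplies. One correction can spoil another, and the problem is to show that the corrections stop.

Already in 1928 Hilbert asked for an extension to analysis and to higher types \cite{Hilbert}. Ackermann \cite{Ackermann} settled the case of first order arithmetic. Predicative systems were treated by Mints, Tupailo, and Buchholz \cite{MTB} and by Arai \cite{AraiJump}. Arai then reached impredicative theories, first a theory of positive inductive definitions \cite{AraiID} and eventually non-monotone $\Pi^0_2$ inductive definitions \cite{AraiFix}. Towsner \cite{Towsner} formulated a process for $ID_1$ which replaces ordinal notations by a history of the substitution. To our knowledge the theory in \cite{AraiFix} is the strongest one treated in the literature, and it is a small fragment of second order arithmetic.

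These processes assign ranks to expressions, and a correction discards the values of higher rank. In an impredicative theory the dependencies between expressions are circular, so each new theory has required a new way of resolving them.

In this paper we give a terminating $H$-process for a theory $ZF^\epsilon$ with Power Set, Separation, and Replacement, in which arbitrary $\epsilon$-terms may appear in the schemes. This theory proves every arithmetical theorem of $ZFC$. We abandon ranks and rely entirely on history. Each value is stored together with the substitution under which it was found. If the value later fails to be a witness, we compare the old evaluation with the new one, locate the first subexpression at which they differ, and copy one entry from one substitution to the other. This single rule handles every conflict.

Theorem \ref{thm:termination} says that the process terminates, whichever false formula is corrected at each step. (Mints \cite{MintsStrong} proved the corresponding fact for arithmetic.) Theorem \ref{thm:strength} says that termination is equivalent to the $1$-consistency of $ZFC$, and that the process computes exactly the provably total computable functions of $ZFC$. In Section \ref{sec:variations} we show that the process can be combined with the classical rule for arithmetical terms, and that it continues to terminate when we add an elementary embedding of the universe, assuming a rank-into-rank cardinal.

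The result has two limitations. Extensionality is not among the axioms on which the process acts. It is recovered by interpretation, as is the usual axiom of choice. Also, the termination proof is set theoretic and does not give an ordinal analysis. By Theorem \ref{thm:strength}, any proof of termination must use principles which imply the $1$-consistency of $ZFC$.

Several ideas are borrowed. Restoring an earlier substitution when a justification fails comes from the treatment of rank $\Omega$ in \cite{Towsner}, and our comparison of two evaluations resembles Coquand's debates \cite{Coquand}. The termination proof adapts Girard's reducibility candidates \cite{Girard} in the form Krivine gave them for set theory \cite{KrivineZF,KrivineII}. Krivine's realizability extracts programs with control operators from proofs in $ZF$. We take from it the treatment of sets as collections of pairs, and also the device of choosing one witness for each realizer and preferring the realizer with the least code \cite{KrivineQuote}. The last step of the proof is the continuity argument familiar from the predicative case \cite{Tait,MTB}. The elimination of Extensionality is due to Friedman \cite{Friedman}.

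\section{$ZF^\epsilon$}

\subsection{The Skolemized Language}

There are two sorts, numbers and sets. The language $\mathcal{L}_0$ has symbols for the Kalm\'ar elementary functions, the relation $=$ between numbers, the relations $\in$ and $\equiv$ (identity) between sets, and a function symbol $\nu$ from numbers to sets. All formulas are quantifier-free. A formula written $\phi(\vec x)$ comes with a list of distinct variables which includes all those occurring in it, and we regard the list as part of the formula.

\begin{definition}
$\mathcal{L}_\epsilon$ is the least extension of $\mathcal{L}_0$ which contains:
\begin{itemize}
\item for each formula $\phi(x,\vec y)$, a \emph{Skolem symbol} $c_\phi$, with arguments of the sorts of $\vec y$ and value of the sort of $x$, and
\item for each set-forming formula $\theta(x,\vec y)$, a set-valued \emph{abstraction symbol} $g_\theta$, with arguments of the sorts of $\vec y$.
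\end{itemize}
We write $\exists x\,\phi(x,\vec t)$ for $\phi(c_\phi(\vec t),\vec t)$ and $\forall$ for $\neg\exists\neg$. The \emph{set-forming} formulas are the following, where $\psi$ is any formula, $t$ is any set term with the indicated variables, and the variables $\vec z$ may have either sort:
\begin{itemize}
\item \textbf{Empty}: $0=1$,
\item \textbf{Pair}: $x\equiv y\vee x\equiv z$,
\item \textbf{Union}: $\exists w\,(w\in y\wedge x\in w)$,
\item \textbf{Infinity}: $\exists n\ x\equiv\nu(n)$,
\item \textbf{Separation}: $x\in y\wedge\psi(x,y,\vec z)$,
\item \textbf{Replacement}: $\exists w\,(w\in y\wedge x\equiv t(w,\vec z))$,
\item \textbf{Power}: $\exists w\ x\equiv y\cap w$, where $\cap$ is the abstraction symbol of the formula $x\in y\wedge x\in w$.
\end{itemize}
\end{definition}

The term $g_\theta(\vec t)$ stands for $\{x\mid\theta(x,\vec t)\}$. We write $\varnothing$, $\{y,z\}$, and $\bigcup y$ in the first three cases, and we write $y^+$ for $\bigcup\{y,\{y,y\}\}$.

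We say that $c_\phi$ and $g_\theta$ \emph{depend on} the symbols occurring in $\phi$ and $\theta$ respectively, and that $\nu$ depends on the abstraction symbols for \textbf{Empty}, \textbf{Pair}, and \textbf{Union}. We close this relation under transitivity. Those three symbols do not depend on $\nu$, so the relation is well-founded, and each symbol depends on finitely many others.

\begin{definition}
$ZF^\epsilon$ has modus ponens as its rule of inference. Its axioms are the tautologies, the instances of the successor axioms and of the defining equations for the elementary functions, the equality axioms $t=t$ and $s=t\wedge\phi(s)\rightarrow\phi(t)$ for number terms, and the following \emph{critical formulas}:
\begin{itemize}
\item \textbf{Epsilon}: $\phi(t,\vec s)\rightarrow\exists x\,\phi(x,\vec s)$,
\item \textbf{Induction}: $\psi(0,\vec s)\wedge\neg\psi(t,\vec s)\rightarrow\exists x\,\phi(x,\vec s)$, where $\phi(x,\vec y)$ is $\psi(x,\vec y)\wedge\neg\psi(x+1,\vec y)$,
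\item \textbf{Foundation}: $\psi(t,\vec s)\rightarrow\exists x\,\phi(x,\vec s)$, where $\phi(x,\vec y)$ is $\psi(x,\vec y)\wedge\neg\exists z\,\chi(z,x,\vec y)$ and $\chi(z,x,\vec y)$ is $z\in x\wedge\psi(z,\vec y)$,
\item \textbf{Introduction}: $\theta(t,\vec s)\rightarrow t\in g_\theta(\vec s)$,
\item \textbf{Elimination}: $t\in g_\theta(\vec s)\rightarrow\theta(t,\vec s)$,
\item \textbf{Identity}: $t\equiv t$, $\ \nu(0)\equiv\varnothing$, and $\nu(t+1)\equiv\nu(t)^+$,
\item \textbf{Leibniz}: $t\equiv t'\wedge\phi(t,\vec s)\rightarrow\phi(t',\vec s)$.
\end{itemize}
\end{definition}

A critical formula is always given together with its kind and with the formulas and terms displayed in its description.

One formula can be presented as an instance $\phi(x,\vec s)$ in several ways, and these give different readings of $\exists x$. Any two readings are equivalent by two \textbf{Epsilon} axioms. With this remark, the usual translation of first order logic into the $\epsilon$-calculus \cite{HB} applies and is primitive recursive. We may therefore reason in $ZF^\epsilon$ as in a first order theory.

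\subsection{Recovering Extensionality and Choice}

The next lemma is a version of results in \cite{Friedman,KrivineZF}. Our axioms are slightly different, so we include the proof.

\begin{lemma}\label{thm:interpret}
Every arithmetical sentence provable in $ZFC$ is provable in $ZF^\epsilon$, and the translation of proofs is primitive recursive.
\end{lemma}
\begin{proof}
By relativizing to $L$, we may start with a proof in $ZF$. We interpret $ZF$ in $ZF^\epsilon$.

Numerical induction and $\in$-induction are available for all formulas. If $\forall w\in y\,\exists x\,\phi(x,w,\vec z)$, then \textbf{Replacement} for the term $c_\phi(w,\vec z)$ gives a set consisting of a witness for each $w\in y$. In particular Collection holds.

Put $\langle x,y\rangle=\{\{x,x\},\{x,y\}\}$. Only $x$ belongs to every member of this set, and only $x$ and $y$ belong to some member, so $\langle x,y\rangle$ determines $x$ and $y$ up to $\equiv$. For a relation $R$, let $x\mathrel{R^*}y$ mean
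\[\forall x'\in x\,\exists y'\in y\ (x'\mathrel{R}y')\ \wedge\ \forall y'\in y\,\exists x'\in x\ (x'\mathrel{R}y').\]
View a set $r$ as the relation $\langle x,y\rangle\in r$, and call it a bisimulation if $x\mathrel{r}y$ implies $x\mathrel{r^*}y$. Let $x\simeq y$ mean that some bisimulation relates $x$ to $y$. Then
\begin{equation}\label{eq:ext}
x\simeq y\ \leftrightarrow\ x\simeq^*y.
\end{equation}
The forward direction is immediate. For the converse, collect a suitable bisimulation for each $x'\in x$ and for each $y'\in y$, take the union, and add $\langle x,y\rangle$.

By \eqref{eq:ext} and $\in$-induction, $\simeq$ is an equivalence relation. Interpret equality by $\simeq$, and membership by the relation $x\mathrel{\tilde\in}y$ defined as $\exists z\in y\ (x\simeq z)$. By \eqref{eq:ext}, every translated formula respects $\simeq$ and Extensionality holds. Pairing, Union, Separation, Collection, and $\in$-induction now follow from the same principles for $\in$. For Power Set, suppose $w$ is a subset of $y$ in the sense of $\tilde\in$, and let $w'=\{x\mid x\in y\wedge x\mathrel{\tilde\in}w\}$. Then $w\simeq y\cap w'$, and $y\cap w'$ belongs to the set which \textbf{Power} provides for $y$.

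The set given by \textbf{Infinity} is inductive in the interpretation, and by numerical induction it is contained in every inductive set. So it is $\omega$. By further inductions, $\nu$ is an isomorphism from the number sort to $\omega$ which preserves each elementary function. Hence an arithmetical sentence is equivalent to its interpretation.
\end{proof}

\section{$\epsilon$-Substitutions}

\subsection{Values and History}

Number terms evaluate to numerals and set terms evaluate to formal names. As in \cite{AraiID,Towsner}, a substitution decides certain atomic formulas as well as Skolem terms.

\begin{definition}
We define the following finite objects by simultaneous induction.
\begin{itemize}
\item A \emph{number value} is a numeral. A \emph{set value} is an expression $\nu(n)$, $g_\theta(\vec v)$, or $c_\phi^p(\vec v)$, where $n$ is a numeral, the $\vec v$ are values of the appropriate sorts, $c_\phi$ is set-valued, and $p$ is an entry or the symbol $?$.
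\item A \emph{canonical expression} has the form $c_\phi(\vec v)$, $v\in w$, or $v\equiv w$, with values as arguments.
\item An \emph{$\epsilon$-substitution} is a finite function from canonical expressions to entries.
\item A \emph{record for} $\phi(\vec x)$ is a tuple $(\phi,S,\vec v)$, where $S$ is an $\epsilon$-substitution and the $\vec v$ are values for $\vec x$.
\item An \emph{entry} is a record or the symbol $\top$.
\end{itemize}
We set $S(e)={?}$ when $e\notin\dom(S)$. The substitution $S[e\mapsto p]$ sends $e$ to $p$ and agrees with $S$ elsewhere. If $p$ is a record whose first value is a numeral, then $\num(p)$ is that numeral. In all other cases, including $p={?}$, $\num(p)=0$.
\end{definition}

\begin{definition}
Let $t$ be a closed term, possibly containing values as constants. Its value $|t|_S$ is defined by recursion.
\begin{itemize}
\item A value evaluates to itself, and elementary functions are computed as usual.
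\item $|\nu(t)|_S=\nu(|t|_S)$ and $|g_\theta(\vec t)|_S=g_\theta(|\vec t|_S)$.
\item For a Skolem symbol $c$, let $\vec v=|\vec t|_S$ and $p=S(c(\vec v))$. Then $|c(\vec t)|_S$ is $\num(p)$ if $c$ is number-valued, and $c^p(\vec v)$ if $c$ is set-valued.
\end{itemize}
We put $S\vDash s=t$ if $|s|_S=|t|_S$. We put $S\vDash s\in t$ if the canonical expression $|s|_S\in|t|_S$ lies in $\dom(S)$, and likewise for $\equiv$. Connectives are evaluated by truth tables. A record $(\phi,S,\vec v)$ is \emph{true} if $S\vDash\phi(\vec v)$, and \emph{false} otherwise.
\end{definition}

So a numerical Skolem term takes the witness stored in its entry as its value. A set-valued Skolem term takes a new name $c^p(\vec v)$, which should be thought of as a copy of that witness. Section \ref{sec:example} shows why a copy is needed.

\begin{lemma}\label{thm:sound}
If $S$ satisfies all critical formulas in a proof without variables, then $S$ satisfies the conclusion.
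\end{lemma}
\begin{proof}
Replacing a closed term by its value does not change any evaluation, so the numerical equality axioms hold under $S$. The other non-critical axioms plainly hold, and modus ponens preserves truth.
\end{proof}

\begin{definition}
The \emph{queries} of $\phi(\vec x)$ are its subexpressions of the forms $c(\vec t)$ with $c$ a Skolem symbol, $s\in t$, and $s\equiv t$. We call $c$, $\in$, or $\equiv$ the \emph{head} of the query. We list the queries in a fixed order in which each comes after the queries inside it.

Let $\sigma=(\phi,S,\vec v)$ be a record. Substituting $\vec v$ in the $i$-th query and evaluating the arguments under $S$ gives a canonical expression $e_i^\sigma$. The $i$-th \emph{answer} of $\sigma$ is $p_i^\sigma=S(e_i^\sigma)$.
\end{definition}

\begin{lemma}\label{thm:answers}
Suppose two records for $\phi$ give the same values to the number variables and have the same answers. Then they are both true or both false.
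\end{lemma}
\begin{proof}
Each number subterm of $\phi$ is a variable, a query, or an elementary function of number subterms. By induction it has the same value in both records. Each atomic subformula is a query or an equation between number subterms.
\end{proof}

We well-order the entries by their G\"odel numbers, and we put $p<{?}$ for every entry $p$. The particular numbering will not matter.

\begin{definition}
Let $\sigma=(\phi,S,\vec v)$ and $\tau=(\phi,T,\vec w)$ be records for the same formula, and let $i$ be least with $p_i^\sigma\neq p_i^\tau$. The \emph{comparison} of $\sigma$ and $\tau$ is the substitution
\[\sigma\star\tau=\begin{cases}
S[e_i^\sigma\mapsto p_i^\tau]&\text{if }p_i^\tau<p_i^\sigma,\\
T[e_i^\tau\mapsto p_i^\sigma]&\text{if }p_i^\sigma<p_i^\tau.
\end{cases}\]
If $\sigma$ and $\tau$ are not records for the same formula, or if there is no such $i$, then $\sigma\star\tau$ is undefined.
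\end{definition}

Typically $S$ is the current substitution and $T$ is the one under which some witness was found. The first case restores to $S$ part of the justification for that witness. In the second case $S$ has an entry which may invalidate the justification, so we return to $T$ and carry that entry with us.

\subsection{The $H$-Process}

Fix a list $\Cr=(Cr_0,\ldots,Cr_N)$ of closed critical formulas. A substitution which satisfies all of them is \emph{solving}.

\begin{definition}
Suppose $Cr_I$ is an \textbf{Epsilon}, \textbf{Induction}, or \textbf{Foundation} axiom with conclusion $\exists x\,\phi(x,\vec s)$, and $S\not\vDash Cr_I$. Let $\vec u=|\vec s|_S$. The \emph{candidates} are, respectively:
\begin{itemize}
\item the single value $|t|_S$,
\item the numerals $0,\ldots,|t|_S-1$,
\item the values $w_0=|t|_S$ and $w_{i+1}=|c_\chi(w_i,\vec u)|_S$.
\end{itemize}
The \emph{witness} is the first candidate $w$ such that $S\vDash\phi(w,\vec u)$.
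\end{definition}

In the first two cases the witness exists because the premise of $Cr_I$ is true. In the third, if $w_0,\ldots,w_k$ all fail, then induction on $i$ gives
\begin{equation}\label{eq:descent}
S\vDash w_{i+1}\in w_i\wedge\psi(w_{i+1},\vec u)\qquad\text{for all }i\leq k.
\end{equation}
The $w_i$ are distinct, since each is an argument of the next. So $k<|\dom(S)|$, and again the witness exists.

\begin{definition}\label{def:step}
Suppose $S\not\vDash Cr_I$. Write $\vec u$, $v$, $v'$ for the values under $S$ of the terms $\vec s$, $t$, $t'$ displayed in $Cr_I$. We define $H_I(S)$ by cases.
\begin{enumerate}
\item For \textbf{Epsilon}, \textbf{Induction}, and \textbf{Foundation}, let $e$ be $c_\phi(\vec u)$ and let $w$ be the witness. Then
\[H_I(S)=\begin{cases}
S[e\mapsto(\phi,S,w,\vec u)]&\text{if }S(e)={?},\\
(\phi,S,|e|_S,\vec u)\star S(e)&\text{otherwise.}
\end{cases}\]
\item For \textbf{Introduction}, let $e$ be $v\in g_\theta(\vec u)$. Then
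\[H_I(S)=S[e\mapsto(\theta,S,v,\vec u)].\]
\item For \textbf{Elimination}, let $e$ be $v\in g_\theta(\vec u)$. Then
\[H_I(S)=(\theta,S,v,\vec u)\star S(e).\]
\item For \textbf{Identity}, let $e$ be the result of evaluating both sides of $Cr_I$. Then $H_I(S)=S[e\mapsto\top]$.
\item For \textbf{Leibniz}, $H_I(S)=(\phi,S,v,\vec u)\star(\phi,S,v',\vec u)$.
\end{enumerate}
An \emph{$H$-process} starts with $S_0=\emptyset$. As long as $S_k$ is not solving, it passes to $S_{k+1}=H_I(S_k)$ for some $I$ with $S_k\not\vDash Cr_I$. The \emph{deterministic} $H$-process always takes the least such $I$.
\end{definition}

The step is primitive recursive in $\Cr$, $I$, and $S$. Each $S_{k+1}$ is obtained from one of $S_0,\ldots,S_k$ by changing a single entry, and every witness in an entry was supplied by a false critical formula. It will be part of the termination theorem that all comparisons called for by an $H$-process are defined.

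\subsection{An Example}\label{sec:example}

Let $\phi(z,x)$ be $x\in z$ and let $c=c_\phi$, so that $c(x)$ is meant to be a set containing $x$. Let $\theta(x,y)$ be $x\in y\wedge\neg\,x\in c(x)$, and put $o=\{\varnothing,\varnothing\}$ and $d=g_\theta(o)$. Consider the list
\begin{align*}
Cr_0&:\ \varnothing\equiv\varnothing,&
Cr_1&:\ \varnothing\equiv\varnothing\vee\varnothing\equiv\varnothing\rightarrow\varnothing\in o,\\
Cr_2&:\ \theta(\varnothing,o)\rightarrow\varnothing\in d,&
Cr_3&:\ \varnothing\in d\rightarrow\varnothing\in c(\varnothing),\\
Cr_4&:\ \varnothing\in d\rightarrow\theta(\varnothing,o).
\end{align*}
The only witness offered for $c(\varnothing)$ is $d$, whose definition refers to $c$. Any solution makes $\varnothing\in c(\varnothing)$ true and $\varnothing\in d$ false, so $c(\varnothing)$ cannot simply be given the value $d$.

The first two steps correct $Cr_0$ and $Cr_1$. The process then runs as follows.
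\[\begin{array}{lll}
Cr_2:&S_3=S_2[\varnothing\in d\mapsto p],&\text{where }p=(\theta,S_2,\varnothing,o),\\
Cr_3:&S_4=S_3[c(\varnothing)\mapsto q],&\text{where }q=(\phi,S_3,d,\varnothing),\\
Cr_3:&S_5=S_4[\varnothing\in d'\mapsto p],&\text{where }d'=c^q(\varnothing),\\
Cr_4:&S_6=S_2[c(\varnothing)\mapsto q],\\
Cr_2:&S_7=S_6[\varnothing\in d\mapsto p'],&\text{where }p'=(\theta,S_6,\varnothing,o),\\
Cr_3:&S_8=S_7[\varnothing\in d'\mapsto p],\\
Cr_4:&S_9=S_6[\varnothing\in d'\mapsto p].
\end{array}\]
The substitution $S_9$ is solving. The copy $d'$ has kept an element which $d$ has lost.

Definition \ref{def:step} would make sense if every formula had an abstraction symbol. In that case the two axioms for membership of Russell's set in itself would send the process into a loop at its second step. The restriction to set-forming formulas enters the termination proof at one place, Lemma \ref{thm:small}.

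\section{Reducibility}\label{sec:red}

\subsection{Outline of the Termination Proof}

Let $W$ be the least set of substitutions such that $S\in W$ whenever, for every $I$ with $S\not\vDash Cr_I$, $H_I(S)$ is defined and belongs to $W$. Every sequence of steps from a member of $W$ reaches a solving substitution. We must show that $\emptyset\in W$.

We will attach to each canonical expression $e$ a set $R(e)$ of \emph{reducible} entries, and call a substitution correct if all its entries are reducible. Roughly, a true record is reducible if its answers are reducible, and if replacing any one answer by a smaller reducible entry leads into $W$. This is exactly the property needed to put a comparison in $W$.

As stated the definition is circular, because the values in a record can involve arbitrary symbols. To break the circle we replace these values by arbitrary sets, and recurse only on the symbols of the formula. Values receive their meanings afterwards. It then turns out that a correct substitution outside $W$ can be improved, at an expression which the process actually looks up, to another correct substitution outside $W$. A limit argument shows that this cannot go on forever.

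For the rest of this section we fix a finite set of symbols which is closed under dependence and contains all symbols in $\Cr$ and in the descriptions of its members. We consider only formulas, values, entries, and substitutions built from these symbols and the numerals. The steps do not lead outside this collection. We code these objects as hereditarily finite sets and write $E$ for the set of entries.

We work in $ZF$. Since only finitely many steps apply to each substitution, membership in $W$ is a $\Sigma_1$ arithmetical condition. We may therefore assume $V=L$. This will be used only to choose witnesses.

\subsection{Interpreting the Symbols}

A \emph{parameter} of the number sort is a natural number, and a parameter of the set sort is any set. For a set $b$ we write $\dom(b)=\{a\mid\exists p\ (a,p)\in b\}$.

Each function symbol $f$ will be interpreted by a definable function $\hat f$ on parameters. When $f$ is a Skolem symbol, $\hat f$ has an extra argument from $E\cup\{?\}$. Each head $h$ will be interpreted by a definable function $R_h$ from parameters to subsets of $E$. Elementary function symbols have their usual meanings, and
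\[R_\in(a,b)=\{p\in E\mid(a,p)\in b\},\qquad
R_\equiv(a,b)=\begin{cases}\{\top\}&\text{if }a=b,\\ \emptyset&\text{otherwise.}\end{cases}\]

\begin{definition}\label{def:fit}
Suppose the symbols in $\phi(\vec x)$ have been interpreted. Let $\sigma=(\phi,S,\vec v)$ be a record and let $\vec a$ be parameters for $\vec x$. For each subterm $t$ of $\phi$ define a parameter $t[\sigma,\vec a]$ by:
\begin{itemize}
\item $x_k[\sigma,\vec a]=a_k$,
\item $f(\vec t)[\sigma,\vec a]=\hat f(\vec t[\sigma,\vec a])$ if $f$ is not a Skolem symbol,
\item $c(\vec t)[\sigma,\vec a]=\hat c(\vec t[\sigma,\vec a],p_i^\sigma)$ if $c(\vec t)$ is the $i$-th query.
\end{itemize}
If the $i$-th query has head $h$ and arguments $\vec t$, put $R_i[\sigma,\vec a]=R_h(\vec t[\sigma,\vec a])$.

We say $\sigma$ \emph{fits} $\vec a$ if $\vec a$ and $\vec v$ agree at the number variables and, for every $i$:
\begin{enumerate}
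\item[(a)] $p_i^\sigma\in R_i[\sigma,\vec a]\cup\{?\}$, and
\item[(b)] if $q\in R_i[\sigma,\vec a]$ and $q<p_i^\sigma$ then $S[e_i^\sigma\mapsto q]\in W$.
\end{enumerate}
We write $\sigma\Vdash\phi(\vec a)$ if $\sigma$ is a true record for $\phi$ which fits $\vec a$.
\end{definition}

This definition uses $S$ and $\vec v$ only as finite objects. It does not need an interpretation of the symbols which occur in them.

\begin{lemma}\label{thm:compare}
If a true record $\sigma$ and a false record $\tau$ for the same formula both fit $\vec a$, then $\sigma\star\tau=\tau\star\sigma$ is defined and belongs to $W$.
\end{lemma}
\begin{proof}
The records agree at the number variables, so by Lemma \ref{thm:answers} there is a least $i$ with $p_i^\sigma\neq p_i^\tau$. The parameters assigned to the arguments of the $i$-th query are determined by $\vec a$ and the earlier answers. Hence $R_i[\sigma,\vec a]=R_i[\tau,\vec a]$. The smaller of the two answers is not $?$, so it lies in this set by (a). Clause (b) for the other record now says that $\sigma\star\tau\in W$.
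\end{proof}

\begin{definition}\label{def:interp}
We interpret the remaining symbols by recursion on dependence.
\begin{itemize}
\item For $c=c_\phi$, put
\[R_c(\vec b)=\{\sigma\mid\sigma\Vdash\phi(a,\vec b)\text{ for some parameter }a\}.\]
If $c$ is number-valued, $\hat c(\vec b,p)=\num(p)$. If $c$ is set-valued, $\hat c(\vec b,p)$ is the $<_L$-least $a$ with $p\Vdash\phi(a,\vec b)$, or the empty set if there is none.
\item For $g=g_\theta$, put
\[\hat g(\vec b)=\{(a,\sigma)\mid\sigma\Vdash\theta(a,\vec b)\}.\]
\item $\hat\nu(0)$ is the interpretation of $\varnothing$, and $\hat\nu(n+1)$ is obtained by evaluating the term $y^+$ at $y=\hat\nu(n)$, using the interpretations of its abstraction symbols.
\end{itemize}
\end{definition}

For $c=c_\phi$ of either sort we have
\begin{equation}\label{eq:witness}
p\in R_c(\vec b)\quad\text{implies}\quad p\Vdash\phi(\hat c(\vec b,p),\vec b).
\end{equation}
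In the numerical case this holds because $p$ can fit $(a,\vec b)$ only when $a=\num(p)$.

For the recursion to continue, $\hat g(\vec b)$ has to be a parameter. The following lemma is proved together with the definition.

\begin{lemma}\label{thm:small}
If $\theta$ is set-forming, then $\{(a,\sigma)\mid\sigma\Vdash\theta(a,\vec b)\}$ is a set for all $\vec b$.
\end{lemma}
\begin{proof}
Since $E$ is a set, it suffices to bound $a$. Suppose $\sigma\Vdash\theta(a,\vec b)$, and abbreviate $t[\sigma,a,\vec b]$ by $t^\circ$. By (a), if an atomic subformula $s\in t$ is true in $\sigma$ then $s^\circ\in\dom(t^\circ)$, and if $s\equiv t$ is true in $\sigma$ then $s^\circ=t^\circ$. Let $b$ be the parameter for $y$. When $\theta$ begins with $\exists$, let $r$ be the Skolem term which takes the place of the quantified variable.

For \textbf{Empty} there is no true record. For \textbf{Pair}, $a$ is one of the two parameters. For \textbf{Union}, $a\in\dom(r^\circ)$ and $r^\circ\in\dom(b)$. For \textbf{Infinity}, $a=\hat\nu(n)$ for some $n$. For \textbf{Separation}, $a\in\dom(b)$.

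For \textbf{Replacement}, $r^\circ\in\dom(b)$ and $a=t(r,\vec z)^\circ$. The variable $x$ does not occur in $t(w,\vec z)$, so $t(r,\vec z)^\circ$ is a definable function of $r^\circ$, $\vec b$, and the answers of $\sigma$. Thus $a$ lies in the image of $\dom(b)\times E$ under a function definable from $\vec b$.

For \textbf{Power}, $a=\hat\cap(b,r^\circ)$. By the case of \textbf{Separation}, $a$ is a subset of $\dom(b)\times E$.
\end{proof}

\subsection{Correct Substitutions}

With every symbol interpreted, we can give meanings to values.

\begin{definition}
Define a parameter $\den{v}$ by recursion on the value $v$:
\begin{align*}
\den{n}&=n,&\den{\nu(n)}&=\hat\nu(n),\\
\den{g(\vec v)}&=\hat g(\den{\vec v}),&\den{c^p(\vec v)}&=\hat c(\den{\vec v},p).
\end{align*}
If $e$ is a canonical expression with head $h$ and arguments $\vec v$, put $R(e)=R_h(\den{\vec v})$. We call $S$ \emph{correct} if $S(e)\in R(e)$ for every $e\in\dom(S)$.
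\end{definition}

\begin{lemma}\label{thm:agree}
For any record $\sigma=(\phi,S,\vec v)$ and any $i$, we have $R_i[\sigma,\den{\vec v}]=R(e_i^\sigma)$.
\end{lemma}
\begin{proof}
It suffices to show that $t[\sigma,\den{\vec v}]=\den{\,|t(\vec v)|_S\,}$ for each subterm $t$ of $\phi$. We use induction on $t$. If $t$ is the $k$-th query and $e_k^\sigma$ is $c(\vec u)$, then both sides equal $\hat c(\den{\vec u},p_k^\sigma)$. The other cases are immediate.
\end{proof}

\begin{definition}
Consider the following computation with $S$. Evaluate every subexpression of every $Cr_I$, along with those of the terms $t$, $t'$, $\vec s$, $c_\phi(\vec s)$ which appear in its description. Then, for each false \textbf{Epsilon}, \textbf{Induction}, or \textbf{Foundation} axiom, compute the candidates $w$ in turn and evaluate every subexpression of $\phi(w,\vec u)$, stopping after the witness. We say $e$ is \emph{consulted} at $S$ if this computation looks up $S(e)$, whether or not $e\in\dom(S)$.
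\end{definition}

\begin{lemma}\label{thm:improve}
Suppose $S$ is correct and $S\notin W$. Then there are an expression $e$ consulted at $S$ and an entry $q\in R(e)$ such that $q<S(e)$ and $S[e\mapsto q]\notin W$.
\end{lemma}
\begin{proof}
Suppose not, so that
\begin{equation}\label{eq:settled}
S[e\mapsto q]\in W\quad\text{whenever $e$ is consulted, $q\in R(e)$, and $q<S(e)$.}
\end{equation}
Let $\sigma=(\phi,S,\vec v)$ be any of the new records formed from $S$ in Definition \ref{def:step}. Every $e_i^\sigma$ is consulted at $S$. By Lemma \ref{thm:agree}, correctness gives clause (a) of Definition \ref{def:fit} and \eqref{eq:settled} gives clause (b). So $\sigma$ fits $\den{\vec v}$.

We show that $H_I(S)$ is defined and lies in $W$ whenever $S\not\vDash Cr_I$. This gives $S\in W$, a contradiction. We follow the cases and notation of Definition \ref{def:step}. In the first four cases the expression $e$ is consulted.

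\begin{enumerate}
\item Suppose first that $S(e)={?}$. The record $\sigma=(\phi,S,w,\vec u)$ is true, so $\sigma\Vdash\phi(\den{w},\den{\vec u})$. Hence $\sigma\in R(e)$, and \eqref{eq:settled} applies.

Suppose instead that $S(e)$ is an entry $p$. Then $p\in R(e)$ by correctness. Let $a=\hat c_\phi(\den{\vec u},p)$, which equals $\den{\,|e|_S\,}$. By \eqref{eq:witness}, $p$ is a true record for $\phi$ which fits $(a,\den{\vec u})$. The record $(\phi,S,|e|_S,\vec u)$ fits the same parameters, and it is false because the conclusion of $Cr_I$ is false. Lemma \ref{thm:compare} applies.

\item The record $\sigma=(\theta,S,v,\vec u)$ is true, so $\sigma\Vdash\theta(\den{v},\den{\vec u})$. This says that $(\den{v},\sigma)\in\den{g_\theta(\vec u)}$, that is, $\sigma\in R(e)$. Since $S(e)={?}$, \eqref{eq:settled} applies.

\item The premise of $Cr_I$ is true, so $S(e)$ is an entry $p\in R(e)$. By the definition of $\hat g_\theta$, $p\Vdash\theta(\den{v},\den{\vec u})$. The record $(\theta,S,v,\vec u)$ is false and fits the same parameters. Lemma \ref{thm:compare} applies.

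\item The two sides of $e$ denote the same parameter, either trivially or by the definition of $\hat\nu$. So $\top\in R(e)$. Since $S(e)={?}$, \eqref{eq:settled} applies.

\item The expression $v\equiv v'$ has an entry in $S$, so correctness gives $\den{v}=\den{v'}$. The true record $(\phi,S,v,\vec u)$ and the false record $(\phi,S,v',\vec u)$ therefore fit the same parameters. Lemma \ref{thm:compare} applies.\qedhere
\end{enumerate}
\end{proof}

\subsection{Well-Foundedness}

Evaluation, correctness, and the notion of a consulted expression also make sense for an infinite function from canonical expressions to entries. We never form records from such functions.

\begin{lemma}\label{thm:finite}
If $S$ is correct and possibly infinite, then only finitely many expressions are consulted at $S$. If $S'$ agrees with $S$ on them, then exactly the same expressions are consulted at $S'$.
\end{lemma}
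\begin{proof}
The computation is finite unless every candidate for some \textbf{Foundation} axiom fails. In that case \eqref{eq:descent} holds for every $k$. By correctness $\den{w_{i+1}}\in\dom(\den{w_i})$ for all $i$, so the set theoretic ranks of the $\den{w_i}$ strictly decrease, which is impossible. The second claim holds because the computation is determined by the answers it receives.
\end{proof}

\begin{lemma}\label{thm:allW}
Every correct $\epsilon$-substitution belongs to $W$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{thm:improve} yields correct substitutions $T_0,T_1,\ldots$ with $T_{k+1}=T_k[e_k\mapsto q_k]$, where $e_k$ is consulted at $T_k$ and $q_k<T_k(e_k)$. For each $e$, the sequence $T_k(e)$ is non-increasing in a well-order, so it has an eventual value $T_\infty(e)$. The function $T_\infty$ is correct.

By Lemma \ref{thm:finite}, the set $Q$ of expressions consulted at $T_\infty$ is finite. Choose $k$ so that both $T_k$ and $T_{k+1}$ agree with $T_\infty$ on $Q$. Then $Q$ is also the set of expressions consulted at $T_k$, so $e_k\in Q$. This contradicts $T_{k+1}(e_k)\neq T_k(e_k)$.
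\end{proof}

\subsection{Putting it Together}

\begin{theorem}\label{thm:termination}
Let $\Cr$ be a finite list of closed critical formulas of $ZF^\epsilon$. In every $H$-process for $\Cr$, each step is defined, and a solving substitution is reached after finitely many steps.
\end{theorem}
\begin{proof}
The empty substitution is correct, so it belongs to $W$ by Lemma \ref{thm:allW}.
\end{proof}

We should say where this proof takes place. Definition \ref{def:interp} introduces class functions one symbol at a time, so it is a recursion in the metatheory. For each $\Cr$ it amounts to a finite sequence of definitions in $ZF$, and the rest of the argument is a proof in $ZF$ about the functions so defined. Theorem \ref{thm:termination} is thus a theorem scheme of $ZF$, and the proof of each instance can be written down primitive recursively from $\Cr$.

The statement that all instances hold is a single $\Pi_2$ sentence, whose strength we can now determine. By $1$-consistency we mean that every provable $\Sigma_1$ sentence is true.

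\begin{theorem}\label{thm:strength}
\leavevmode
\begin{enumerate}
\item Primitive recursive arithmetic proves that the following are equivalent: $ZFC$ is $1$-consistent; for every $\Cr$, the deterministic $H$-process reaches a solving substitution.
\item The provably total computable functions of $ZFC$ are exactly the functions $m\mapsto|t(m)|_{S^m}$, where $t(x)$ is a number term, $\Cr(x)$ is a list of critical formulas, $x$ is a number variable and their only variable, and $S^m$ is the last substitution in the deterministic $H$-process for $\Cr(m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a given $\Cr$, the assertion that the deterministic process reaches a solution is $\Sigma_1$, and we have just described a proof of it in $ZF$. So $1$-consistency implies termination.

Conversely, suppose $ZFC$ proves $\exists n\,f(n)=0$ with $f$ elementary. Lemma \ref{thm:interpret} gives a proof in $ZF^\epsilon$ of $f(c)=0$ for a closed Skolem term $c$. Replace any variables in this proof by $0$ or $\varnothing$, and run the process on its critical formulas. If $S$ is the resulting solution, then $f(|c|_S)=0$ by Lemma \ref{thm:sound}. This proves (1).

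For (2), the symbols needed for $\Cr(m)$ do not vary with $m$. The termination proof therefore goes through in $ZF$ with $m$ as a parameter, and $m\mapsto|t(m)|_{S^m}$ is provably total. Conversely, let $F$ be provably total. There is an elementary $f$ such that $ZFC$ proves $\forall x\,\exists n\,f(x,n)=0$, and such that $f(m,n)=0$ implies that $F(m)$ is the first component $(n)_0$ of $n$. Lemma \ref{thm:interpret} gives a proof of $f(x,c(x))=0$, in which we may assume that $x$ is the only variable. Take $\Cr(x)$ to be its critical formulas and $t(x)$ to be $(c(x))_0$, and apply Lemma \ref{thm:sound}.
\end{proof}

\section{Two Variations}\label{sec:variations}

\subsection{Arithmetical Terms}

On first order arithmetic our process differs from the classical one, since it discards values by history and not by rank. The two rules can be combined, much as the ranks below $\Omega$ are handled separately in \cite{Towsner}.

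Call $c_\phi$ \emph{arithmetical} if $\phi$ has no variables or terms of the set sort and all Skolem symbols in $\phi$ are arithmetical. Its \emph{rank} is the least positive integer greater than the ranks of those symbols. An \textbf{Epsilon} or \textbf{Induction} axiom is arithmetical of rank $r$ if its symbol $c_\phi$ is. The terms $t,\vec s$ in such an axiom are unrestricted.

A \emph{table} $A$ is a possibly infinite assignment of numerals to canonical terms with arithmetical heads, and $A_{\leq r}$ is its restriction to ranks at most $r$. With default value $0$, a table interprets each arithmetical symbol as a numerical function. To evaluate under a pair $(A,S)$, we treat these symbols like the elementary function symbols, so they no longer give rise to queries.

\begin{definition}
The \emph{combined process} starts at $(\emptyset,\emptyset)$. Suppose $(A,S)$ is not solving. If some arithmetical $Cr_I$ is false, take the first one of least rank $r$, with canonical term $e=c_\phi(\vec u)$ and witness $w$, and pass to $(A_{\leq r}[e\mapsto w],\emptyset)$. We call this a \emph{step of rank $r$}. Otherwise pass to $(A,H_I(S))$ for the first false $Cr_I$, computing $H_I$ relative to $A$.
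\end{definition}

On the critical formulas of a proof in first order arithmetic, $S$ stays empty and this is the classical $H$-process.

\begin{theorem}
For each $\Cr$, the combined process reaches a solution.
\end{theorem}
\begin{proof}
Call $A$ \emph{sound} if $A(c_\phi(\vec u))=w$ implies that $\phi(w,\vec u)$ is true under $A$. The truth of this formula depends only on ranks below that of $c_\phi$, so steps preserve soundness. If $A$ is sound, then the term $e$ corrected by a step of any rank is not in $\dom(A)$.

Let $\rho$ bound the ranks of the symbols fixed in Section \ref{sec:red}. We prove the following by downward induction on $r\leq\rho$: if $A=A_{\leq r}$ is sound, then the process started at $(A,\emptyset)$ reaches a solution or makes a step of rank at most $r$. The case $r=0$ is the theorem.

Section \ref{sec:red} applies with arbitrary interpretations for finitely many additional numerical function symbols, provided we work in $L[A]$ in place of $L$. Applying it to the non-arithmetical members of $\Cr$ gives the case $r=\rho$.

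Suppose the claim holds for $r+1$ and fails for $r$ at $A_0$. Then the process from $(A_0,\emptyset)$ makes infinitely many steps of rank $r+1$ and none of lower rank. These steps lead to pairs $(A_k,\emptyset)$ with $A_0\subset A_1\subset\cdots$. The union $A_\infty$ is sound and has only terms of rank at most $r+1$. So the process from $(A_\infty,\emptyset)$ reaches a solution or a step of rank at most $r+1$, after looking up finitely many values of $A_\infty$. For large $k$, the process from $(A_k,\emptyset)$ behaves identically up to the first such event. That event must therefore be a step of rank $r+1$ which corrects some $e\in\dom(A_{k+1})$. But soundness, applied to the process from $(A_\infty,\emptyset)$, gives $e\notin\dom(A_\infty)$. This is a contradiction.
\end{proof}

\subsection{Elementary Embeddings}

Corazza's \emph{Wholeness Axiom} $WA$ \cite{Corazza}, in the formulation called $WA_\infty$ in \cite{Hamkins}, adds a function symbol $\mathsf{j}$ to set theory. It asserts that $\mathsf{j}$ is elementary for $\in$-formulas, that $\mathsf{j}$ moves some set, and that Separation holds for all formulas containing $\mathsf{j}$. Replacement is not extended to these formulas. We show that elementarity can be corrected by the same rule as the \textbf{Leibniz} axiom. (For large cardinals in Krivine's realizability, see \cite{FGM}.)

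\begin{definition}
Add a unary set function $\mathsf{j}$ and a set constant $\mathsf{k}$ to $\mathcal{L}_0$. An expression is \emph{pure} if none of its symbols is, or depends on, one of these two. The theory $ZF^\epsilon_{\mathsf j}$ is defined like $ZF^\epsilon$, except that the term $t$ in \textbf{Replacement} must be pure, and there are two more kinds of critical formula:
\begin{itemize}
\item \textbf{Elementarity}: $\phi(\vec s)\rightarrow\phi(\mathsf{j}\vec s)$, where $\phi(\vec x)$ is pure and $\mathsf{j}$ is applied only to the set terms among $\vec s$,
\item \textbf{Nontriviality}: $\mathsf{k}\in\mathsf{j}(\mathsf{k})$.
\end{itemize}
We admit $\mathsf{k}$ and $\mathsf{j}(v)$ as set values, and evaluate the new symbols like abstraction symbols. For a false \textbf{Elementarity} axiom with $\vec u=|\vec s|_S$ we put
\[H_I(S)=(\phi,S,\vec u)\star(\phi,S,\mathsf{j}\vec u).\]
For \textbf{Nontriviality} we put $H_I(S)=S[\mathsf{k}\in\mathsf{j}(\mathsf{k})\mapsto\top]$.
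\end{definition}

Recall that the axiom $I_3$ asserts the existence of an elementary embedding $j:V_\lambda\rightarrow V_\lambda$ with a critical point $\kappa$, where $\lambda=\sup_n j^n(\kappa)$.

\begin{theorem}
$ZFC+I_3$ proves that every $H$-process for every finite list of closed critical formulas of $ZF^\epsilon_{\mathsf j}$ reaches a solving substitution. Over primitive recursive arithmetic, termination of all the deterministic processes implies the $1$-consistency of $ZF+WA$.
\end{theorem}
\begin{proof}
We first need a way of choosing witnesses which commutes with $j$. This comes from a standard elementary chain (compare \cite{Hamkins}). Let $M_0=(V_\kappa,\in,<_0)$, where $<_0$ well-orders $V_\kappa$, and let $M_{n+1}=j(M_n)$. Since $j$ fixes $V_\kappa$ pointwise, $M_0\prec M_1$. Applying $j$ repeatedly gives $M_n\prec M_{n+1}$. Let $M=(V_\lambda,\in,<_M)$ be the union of this chain. As $\kappa$ is inaccessible and $M_0\prec M$, the structure $M$ satisfies $ZF$ with $<_M$ allowed in the schemes, and each of its nonempty definable classes has a $<_M$-least element. If $\vec a$ lies in $M_n$, then a formula holds of $\vec a$ in $M_n$ exactly when it holds of $j(\vec a)$ in $M_{n+1}$. So $j:M\rightarrow M$ is elementary.

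Now repeat Section \ref{sec:red} with the elements of $V_\lambda$ as set parameters. Put $\hat{\mathsf j}=j$ and $\hat{\mathsf k}=V_\kappa\times\{\top\}$. Use $<_M$ in place of $<_L$ for pure Skolem symbols, and any well-order of $V_\lambda$ for the others. The interpretations of pure symbols are definable in $M$ from $W$, and for pure $\theta$ the proof of Lemma \ref{thm:small} goes through in $M$. Any other set-forming $\theta$ is a case of \textbf{Separation}, so $\hat g_\theta(b,\vec b)$ is a subset of $\dom(b)\times E$ and belongs to $V_\lambda$. Since $V_\lambda$ is a set, the construction can be carried out uniformly in $\Cr$.

It remains to check the two new cases in Lemma \ref{thm:improve}. The embedding fixes $W$ and every record. So, for pure $\phi$, a record for $\phi$ which fits $\vec a$ also fits $j(\vec a)$. Thus the true record $(\phi,S,\vec u)$ and the false record $(\phi,S,\mathsf{j}\vec u)$ both fit $j(\den{\vec u})=\den{\mathsf{j}\vec u}$, and Lemma \ref{thm:compare} applies. For \textbf{Nontriviality}, we have $\den{\mathsf{j}(\mathsf{k})}=V_{j(\kappa)}\times\{\top\}$ and $\den{\mathsf{k}}\in V_{j(\kappa)}$. Hence $\top\in R(\mathsf{k}\in\mathsf{j}(\mathsf{k}))$, and \eqref{eq:settled} applies. Lemmas \ref{thm:finite} and \ref{thm:allW} are unchanged.

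For the second assertion, we use the interpretation of $ZF$ from the proof of Lemma \ref{thm:interpret}. Translations of $\in$-formulas are pure, so $\mathsf{j}$ respects $\simeq$ and is elementary. Translations of formulas containing $\mathsf{j}$ therefore respect $\simeq$ as well, and Separation holds for them. Finally $\mathsf{k}\mathrel{\tilde\in}\mathsf{j}(\mathsf{k})$, so $\mathsf{j}(\mathsf{k})\not\simeq\mathsf{k}$. Thus $ZF^\epsilon_{\mathsf j}$ proves all arithmetical theorems of $ZF+WA$, and we conclude as in Theorem \ref{thm:strength}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ackermann} W.~Ackermann. Zur Widerspruchsfreiheit der Zahlentheorie. \emph{Math. Ann.}, 117:162--194, 1940.

\bibitem{AraiJump} T.~Arai. Epsilon substitution method for theories of jump hierarchies. \emph{Arch. Math. Logic}, 41:123--153, 2002.

\bibitem{AraiID} T.~Arai. Epsilon substitution method for $ID_1(\Pi^0_1\vee\Sigma^0_1)$. \emph{Ann. Pure Appl. Logic}, 121:163--208, 2003.

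\bibitem{AraiFix} T.~Arai. Epsilon substitution method for $\Pi^0_2$-FIX. \emph{J. Symbolic Logic}, 71:1155--1188, 2006.

\bibitem{Coquand} T.~Coquand. A semantics of evidence for classical arithmetic. \emph{J. Symbolic Logic}, 60:325--337, 1995.

\bibitem{Corazza} P.~Corazza. The wholeness axiom and Laver sequences. \emph{Ann. Pure Appl. Logic}, 105:157--260, 2000.

\bibitem{FGM} L.~Fontanella, G.~Geoffroy, and R.~Matthews. Realizability models for large cardinals. In \emph{Computer Science Logic (CSL 2024)}, LIPIcs, 2024.

\bibitem{Friedman} H.~Friedman. The consistency of classical set theory relative to a set theory with intuitionistic logic. \emph{J. Symbolic Logic}, 38:315--319, 1973.

\bibitem{Girard} J.-Y. Girard. Une extension de l'interpr\'etation de G\"odel \`a l'analyse, et son application \`a l'\'elimination des coupures dans l'analyse et la th\'eorie des types. In \emph{Proceedings of the Second Scandinavian Logic Symposium}, pages 63--92. North-Holland, 1971.

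\bibitem{Hamkins} J.~D. Hamkins. The wholeness axioms and $V=HOD$. \emph{Arch. Math. Logic}, 40:1--8, 2001.

\bibitem{Hilbert} D.~Hilbert. Probleme der Grundlegung der Mathematik. \emph{Math. Ann.}, 102:1--9, 1930.

\bibitem{HB} D.~Hilbert and P.~Bernays. \emph{Grundlagen der Mathematik II}. Springer, second edition, 1970.

\bibitem{KrivineZF} J.-L. Krivine. Typed lambda-calculus in classical Zermelo-Fraenkel set theory. \emph{Arch. Math. Logic}, 40:189--205, 2001.

\bibitem{KrivineQuote} J.-L. Krivine. Dependent choice, `quote' and the clock. \emph{Theoret. Comput. Sci.}, 308:259--276, 2003.

\bibitem{KrivineII} J.-L. Krivine. Realizability algebras II: new models of ZF + DC. \emph{Log. Methods Comput. Sci.}, 8(1:10):1--28, 2012.

\bibitem{MintsStrong} G.~Mints. Strong termination for the epsilon substitution method. \emph{J. Symbolic Logic}, 61:1193--1205, 1996.

\bibitem{MTB} G.~Mints, S.~Tupailo, and W.~Buchholz. Epsilon substitution method for elementary analysis. \emph{Arch. Math. Logic}, 35:103--130, 1996.

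\bibitem{Tait} W.~W. Tait. The substitution method. \emph{J. Symbolic Logic}, 30:175--192, 1965.

\bibitem{Towsner} H.~Towsner. Epsilon substitution for $ID_1$ via cut-elimination. \emph{Arch. Math. Logic}, 57:497--531, 2018. arXiv:1509.00390.

\end{thebibliography}
\end{document}
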